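\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cube}[1]{[#1]^{\omega}}
\newcommand{\gdl}[1]{\mathbf{G}_{#1}}

\title{A Short Proof of the Continuous Fra{\"\i}ss{\'e} Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, starting from the definitions, that countable closed
linear orderings with labels in a better-quasi-ordering are
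better-quasi-ordered by continuous monotone embeddability. We obtain a minimal
bad array by taking pointwise minima, and refute it by a recursion on the
natural numbers. We then recover the results of Beckmann, Goldstern and
Preining that these orderings fall into $\aleph_1$ equivalence classes and that
the set of G\"odel logics is countable.
\end{abstract}

\section{Introduction}

This note grew out of the question `How much of the theory of
better-quasi-orderings does the continuous Fra{\"\i}ss{\'e} Conjecture need?'
Laver \cite{Laver} settled Fra{\"\i}ss{\'e}'s original conjecture, on plain
embeddability of countable linear orderings, with the better-quasi-orderings
(bqo's) of Nash-Williams \cite{NWtrees}. Beckmann, Goldstern and Preining
\cite{BGP} adapted his method to continuous embeddings of countable closed sets
of reals, in order to count G\"odel logics.

We reprove their main result: with labels from any bqo, these sets are
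better-quasi-ordered by strictly monotone continuous embeddability
(Theorem~\ref{thm:main}). The proof quotes nothing from bqo theory or Ramsey
theory.

The argument in \cite{BGP} builds two transfinite hierarchies of orderings. It
shows that the smaller one is a bqo, using a minimal bad function obtained as
the limit of a sequence of functions on barriers. It then reaches the larger
one through a decomposition theorem and Nash-Williams' theorem on infinite
sequences. The result also follows from an earlier theorem of van Engelen,
Miller and Steel on continuous embeddings of arbitrary countable linear
orderings \cite[Theorem~3.5]{EMS}. These authors prove the minimal bad array
lemma with an $\omega_1$-sequence of Borel arrays and a combinatorial lemma on
almost decreasing sequences of sets. (For \cite{EMS} we rely on the accounts in
\cite{CCM} and \cite{Marcone}.)

Three observations, which we have not found in the literature, shorten the
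proof.
\begin{itemize}
\item Semicontinuous bad maps on a \emph{fixed} domain are closed under
  pointwise minima of chains. This makes the minimal bad array lemma a direct
  application of Zorn's lemma (Lemma~\ref{lem:minimal}).
\item An infinite subset of $\bbN$ has only finitely many preimages under the
  shift. A recursion over these preimages replaces the auxiliary hierarchy, the
  decomposition theorem and the theorem on sequences.
\item Compactness supplies the only well-founded relation we need
  (Lemma~\ref{lem:wf}), so the proof uses no ordinal ranks.
\end{itemize}

The other ingredients are known. The strategy of minimal bad arrays is due to
Nash-Williams, and we use Simpson's formulation of it \cite{Simpson}.
Overwriting part of a bad map by a smaller one is also a step in the earlier
proofs of Lemma~\ref{lem:minimal}. Pouzet and Sauer \cite{PS} apply Zorn's lemma
to a different kind of minimality, in which the values stay fixed. Our way of
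cutting an ordering into pieces and gluing embeddings is taken from \cite{BGP}.

\subsection{Basic concepts}

The letters $M,N,X,Y,Z$ denote infinite subsets of $\bbN$, and $s,t$ finite
ones. We write $\cube M$ for the set of infinite subsets of $M$, and put
\[
  X^+=X\setminus\{\min X\},\qquad
  [s,N]=\{s\cup Y: Y\in\cube N,\ Y\text{ lies above }s\}.
\]
The sets $[s,M]$ with $s\subseteq M$ form a base for the usual topology of
$\cube M$.

\begin{definition} (cf.\ \cite{Simpson})
An \emph{array} is a locally constant map defined on some $\cube M$. A map $f$
from $\cube M$ to a quasi-ordering $Q$ is \emph{bad} if $f(X)\nleq f(X^+)$ for
all $X\in\cube M$. We call $Q$ a \emph{bqo} if there is no bad array with values
in $Q$.
\end{definition}

An array has countable range. If $f$ is an array, then so is every map whose
value at $X$ is determined by $f(X)$ and $f(X^+)$. To \emph{thin out} means to
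replace $M$ by an infinite subset.

\begin{definition}
Let $(P,\sqsubseteq)$ be a partial ordering. A map $g:\cube M\to P$ is
\emph{semicontinuous} if every $X\in\cube M$ has a finite initial segment $s$
such that $g(Y)\sqsubseteq g(X)$ for all $Y\in[s,X]$.
\end{definition}

Every array is semicontinuous. The condition at $X$ involves only subsets of
$X$; the sets $[s,X]$ are the neighborhoods of Ellentuck \cite{Ellentuck}.

Part~(a) of the next lemma is an instance of known continuity theorems (see
\cite{LS}), and part~(b) is the partition theorem of Nash-Williams
\cite{NWseq}. The classical argument of \cite{NWseq,GP} proves both at once.

\begin{lemma}\label{lem:ramsey}
\begin{enumerate}
\item[(a)] A semicontinuous map $g$ from $\cube M$ to a well-founded partial
  ordering can be thinned out to an array.
\item[(b)] An array $g$ on $\cube M$ with finite range can be thinned out to a
  constant map.
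\end{enumerate}
\end{lemma}

\begin{proof}
In (b), order the range by equality. For $s,N\subseteq M$, say that $N$
\emph{accepts} $s$ if the restriction of $g$ to $[s,N]$ is locally constant (in
(b): constant). Say that $N$ \emph{rejects} $s$ if no infinite subset of $N$
accepts $s$, and that $N$ \emph{decides} $s$ if it accepts or rejects $s$. These
properties pass to infinite subsets of $N$ and depend only on the part of $N$
above $s$. Choose $M\supseteq N_0\supseteq N_1\supseteq\cdots$ with minima
$n_0<n_1<\cdots$ such that $N_k$ decides all subsets of $\{n_i:i<k\}$. Then
$N=\{n_k:k<\omega\}$ decides all its finite subsets. We must show that it
accepts $\emptyset$.

If $N$ rejects $s\subseteq N$, then it rejects $s\cup\{n\}$ for all but finitely
many $n\in N$. Otherwise it accepts $s\cup\{n\}$ for all $n$ in an infinite set
$N'\subseteq N$ above $s$, and in (b) we can arrange that the constant does not
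depend on $n$. The sets $[s\cup\{n\},N']$, $n\in N'$, form an open cover of
$[s,N']$, so $N'$ would accept~$s$.

Hence, if $N$ rejects $\emptyset$, we can choose one element at a time to get an
infinite $Z\subseteq N$ all of whose finite subsets are rejected by $N$. Take
$X\in\cube Z$ with $g(X)$ minimal. By semicontinuity, $g$ is constant on $[s,X]$
for some $s\subseteq X$. So $X$ accepts $s$, a contradiction.
\end{proof}

\begin{remark}
In \cite{BGP}, bqo's are defined by barriers. We recall why this is equivalent.
A bad function on a barrier gives a bad array, by evaluating it at the initial
segment of $X$ that lies in the barrier. Conversely, given a bad array $f$ on
$\cube M$, let $b(X)$ be the shortest nonempty initial segment of $X$ with $f$
constant on $[b(X),M]$. By (b) there is $N$ such that either all or none of the
sets $b(X)$, $X\in\cube N$, are $\subseteq$-minimal in the range of $b$. A
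minimal member of the range contained in $b(N)$ is one of these sets, so all are
minimal. They therefore form a barrier, on which $f$ induces a bad function.
\end{remark}

\begin{definition} (\cite{BGP})
A \emph{countable closed linear ordering}, or \emph{cclo}, is a countable closed
subset of $\bbR$. For a quasi-ordering $Q$, a \emph{$Q$-cclo} is a function $A$
from a cclo to $Q$. We say that $A$ \emph{embeds} into $B$, and write
$A\preceq B$, if there is a strictly increasing continuous map
$e:\dom A\to\dom B$ with $A(x)\le B(e(x))$ for all $x\in\dom A$. We call $A$
\emph{compact} if $\dom A$ is compact.
\end{definition}

\section{$Q$-labeled countable closed linear orderings}

Throughout this section $Q$ is a bqo, which we may take to be nonempty.

It will be enough to consider compact $Q$-cclo's. Given any $Q$-cclo $A$, move it
into $(0,1)$ by an increasing homeomorphism $\bbR\to(0,1)$, and add the points
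$0$ and $1$ with a fixed label. The result $\bar A$ is compact. An embedding of
$\bar A$ into $\bar B$ is strictly increasing, so it sends no point of $(0,1)$ to
$0$ or $1$. Thus
\begin{equation}\label{eq:compact}
  \bar A\preceq\bar B\quad\text{implies}\quad A\preceq B.
\end{equation}

\begin{notation}
Let $A$ be compact, $a\in\dom A$ and $p=A(a)$. Choose sequences
$x_0<x_1<\cdots$ and $y_0>y_1>\cdots$ outside $\dom A$, both converging to $a$,
with $\dom A\subseteq[x_0,y_0]$. Let $L_i$ and $R_i$ be the restrictions of $A$
to $[x_i,x_{i+1}]$ and $[y_{i+1},y_i]$. We call
\[ A=L_0+L_1+\cdots+p+\cdots+R_1+R_0 \]
a \emph{decomposition of $A$ at $a$}. Its \emph{pieces} $L_i$, $R_i$ may be
empty. Their domains are compact, and open in $\dom A$. We write $L_{<n}$ and
$R_{<n}$ for the unions of the first $n$ pieces on the respective side.
\end{notation}

\begin{definition}\label{def:center}
For a countable set $D=\{d_0,d_1,\dots\}\subseteq\bbR$, let $P_D$ be the set of
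compact $Q$-cclo's with domain contained in $D$. The \emph{center} of a nonempty
$A\in P_D$ is the point $d_n\in\dom A$ with least index $n$. We write
$B\sqsubset A$ if $A$ is nonempty and $B$ is the restriction of $A$ to a compact
set that omits the center of $A$.
\end{definition}

\begin{lemma}\label{lem:wf}
The relation $\sqsubset$ is a well-founded strict partial ordering of $P_D$, and
$B\sqsubset A$ implies $B\preceq A$.
\end{lemma}

\begin{proof}
Only well-foundedness needs an argument. If
$A_0\sqsupset A_1\sqsupset\cdots$, then by compactness the domains have a common
point $d_n$. The centers of the $A_k$ are pairwise distinct and all lie in
$\{d_0,\dots,d_n\}$, which is impossible.
\end{proof}

\begin{theorem}\label{thm:main}
For every bqo $Q$, the $Q$-cclo's form a bqo under $\preceq$.
\end{theorem}

Two lemmas prepare the proof. The first is the minimal bad array lemma.

\begin{lemma}\label{lem:minimal}
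Let $(P,\le)$ be a quasi-ordering that is not a bqo, and let $\sqsubseteq$ be a
well-founded partial ordering of $P$ contained in $\le$. Then there is a bad
array $g$ into $P$ which is \emph{minimal}: no bad array $h$ with
$\dom h\subseteq\dom g$ satisfies $h(X)\sqsubset g(X)$ for all $X\in\dom h$.
\end{lemma}

\begin{proof}
Fix the domain $\cube M$ of some bad array. Let $\mathcal F$ be the set of all
bad semicontinuous maps $\cube M\to P$, ordered pointwise by $\sqsubseteq$. It is
nonempty. By well-foundedness, a nonempty chain in $\mathcal F$ has a pointwise
minimum $k$. For each $X$, some member $f$ of the chain agrees with $k$ at both
$X$ and $X^+$. Hence $k(X)\nleq k(X^+)$, and
$k(Y)\sqsubseteq f(Y)\sqsubseteq f(X)=k(X)$ for all $Y$ in a suitable $[s,X]$.
So $k\in\mathcal F$. By Zorn's lemma, $\mathcal F$ has a minimal element $g$.

Suppose that $h$ is a bad array on $\cube N\subseteq\cube M$ with
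$h(X)\sqsubset g(X)$ throughout. Let $g'$ be $h$ on $\cube N$ and $g$ elsewhere,
so that $g'$ is strictly below $g$. If $X\subseteq N$, then $g'$ agrees with $h$
on $\cube X$, so it is bad and semicontinuous at $X$. If $X\nsubseteq N$, then
$g'(X)=g(X)$ and no other value has increased, so $g'$ inherits both conditions
at $X$ from $g$. Thus $g'\in\mathcal F$, a contradiction.

It remains to thin out $g$ to an array, by Lemma~\ref{lem:ramsey}(a).
\end{proof}

\begin{lemma}\label{lem:glue}
Let $A=L_0+\cdots+p+\cdots+R_0$ and $A'=L'_0+\cdots+p'+\cdots+R'_0$ be
decompositions at $a$ and $a'$, with $p\le p'$. Assume that
\begin{enumerate}
\item[(L)] there are $n,n'$ such that $L_{<n}\preceq L'_{<n'}$ and every $L_i$
  with $i\ge n$ embeds into $L'_j$ for infinitely many $j$,
\end{enumerate}
and that the corresponding condition {\normalfont(R)} holds for the right-hand
pieces. Then $A\preceq A'$.
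\end{lemma}

\begin{proof}
Embed $L_{<n}$ into $L'_{<n'}$, and embed each $L_i$ with $i\ge n$ into some
$L'_{j_i}$, where $n'\le j_n<j_{n+1}<\cdots$. Do the same on the right, and send
$a$ to $a'$. The resulting map is strictly increasing and respects the labels.
It is continuous away from $a$ because the pieces are open, and at $a$ because
the pieces of $A'$ converge to $a'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there is a bad array of $Q$-cclo's. By \eqref{eq:compact} we may assume
that its values are compact. There are countably many values, so they lie in
some $P_D$. Lemmas~\ref{lem:wf} and~\ref{lem:minimal} give a minimal bad array
$g:\cube M\to P_D$, and it stays minimal and bad when thinned out. Fix for each
nonempty member of $P_D$ a decomposition at its center. Since $g$ is bad, no
$g(X)$ is empty, so we can write
\[ g(X)=L_0(X)+L_1(X)+\cdots+p(X)+\cdots+R_1(X)+R_0(X). \]
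We will thin out until (L) holds for every pair $g(X)$, $g(X^+)$.

Call $i$ an \emph{obstacle at $X$} if $L_i(X)\preceq L_j(X^+)$ for only finitely
many $j$. The set of obstacles at $X$ is determined by $g(X)$ and $g(X^+)$. By
Lemma~\ref{lem:ramsey}(b) we may assume that it is infinite for all
$X\in\cube M$, or finite for all $X\in\cube M$.

Suppose it is always infinite. We choose an obstacle $i(X)$ at $X$ by recursion
on $\min X$, and put $h(X)=L_{i(X)}(X)$. The sets $Y\in\cube M$ with $Y^+=X$ are
the finitely many sets $\{m\}\cup X$ with $m\in M$, $m<\min X$. For each of them
$h(Y)$ is already defined, and it embeds into $L_j(X)$ for only finitely many
$j$. So we can let $i(X)$ be the least obstacle at $X$ such that
\[ h(Y)\npreceq L_{i(X)}(X)\quad\text{for all $Y\in\cube M$ with $Y^+=X$.} \]
The map $h$ is bad by construction. It is an array, because $h(X)$ is determined
by $\min X$, $g(X^+)$ and the finitely many values $g(t\cup X)$ with
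$t\subseteq M\cap[0,\min X)$. As $h(X)\sqsubset g(X)$, this contradicts the
minimality of $g$.

So the set of obstacles is always finite. Let $n(X)$ be the least natural number
greater than all obstacles at $X$, and let $k(X)=L_{<n(X)}(X)$. Then $k$ is an
array with $k(X)\sqsubset g(X)$, so it cannot be thinned out to a bad array. By
Lemma~\ref{lem:ramsey}(b) we can therefore thin out until $k(X)\preceq k(X^+)$
for all $X$. This gives (L), with $n=n(X)$ and $n'=n(X^+)$.

In the same way, thin out further until (R) holds for all $X$. Since $Q$ is a
bqo, one of the remaining $X$ satisfies $p(X)\le p(X^+)$. Now
Lemma~\ref{lem:glue} gives $g(X)\preceq g(X^+)$, although $g$ is bad.
\end{proof}

For the applications, recall that a bqo is a \emph{well-quasi-ordering} (wqo):
every sequence $(q_n)$ has $q_m\le q_n$ for some $m<n$, as the array
$X\mapsto q_{\min X}$ shows. Consequently every subset $U$ of a bqo has a
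\emph{finite basis}, that is, a finite subset with an element below each member
of $U$. The same holds in any wqo.

\begin{corollary}[\cite{BGP}]
If $Q$ is a nonempty countable bqo, then the $Q$-cclo's form exactly $\aleph_1$
classes under mutual embeddability.
\end{corollary}

\begin{proof}
Each countable successor ordinal is the order type of a cclo, which gives
$\aleph_1$ classes. For the upper bound it suffices, by \eqref{eq:compact}, to
count compact $Q$-cclo's. For $\alpha<\omega_1$, let $\sC_\alpha$ consist of the
empty one and of those having a decomposition with all pieces in
$\OO_\alpha=\bigcup_{\beta<\alpha}\sC_\beta$. Induction along $\sqsubset$ in each
$P_D$ shows that every compact $Q$-cclo lies in some $\sC_\alpha$. We show by
induction that $\sC_\alpha$ meets only countably many classes.

Take $A\in\sC_\alpha$ with such a decomposition, and let $I$ be the set of
members of $\OO_\alpha$ that embed into $L_j$ for infinitely many $j$. There is
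$n$ with $L_i\in I$ for all $i\ge n$; otherwise some subsequence of $(L_i)$
would have no term embedding into a later one. By Lemma~\ref{lem:glue}, the class
of $A$ is determined by $p$, the set $I$, the classes of $L_0,\dots,L_{n-1}$,
and the corresponding data on the right. The set $I$ is downward closed in
$\OO_\alpha$, so it is determined by the classes of a finite basis of
$\OO_\alpha\setminus I$. Since $\OO_\alpha$ meets only countably many classes,
there are countably many possibilities for these data.
\end{proof}

\section{G\"odel logics}

G\"odel logics are many-valued logics whose truth values form a closed subset of
$[0,1]$. They go back to work of G\"odel and Dummett on propositional logic; see
\cite{BPZ} for their history and for the first-order theory. We now deduce that
there are only countably many first-order G\"odel logics. The reduction to
labeled cclo's, including the use of the perfect kernel and of a cut-off value,
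follows \cite{BGP}.

\subsection{Syntax and semantics}

Fix a countable relational language with $\bot,\wedge,\vee,\to,\forall,\exists$.

\begin{definition}
A \emph{G\"odel set} is a closed set $V$ with
$\{0,1\}\subseteq V\subseteq[0,1]$. A \emph{valuation} $v$ into $V$ has a
nonempty universe and gives a value in $V$ to each atomic sentence with
parameters from that universe. It extends to all sentences with parameters by
reading $\bot,\wedge,\vee,\forall,\exists$ as $0,\min,\max,\inf,\sup$, and
$x\to y$ as $1$ if $x\le y$ and as $y$ otherwise. The \emph{G\"odel logic}
$\gdl V$ consists of the sentences that have value $1$ under every valuation
into $V$.
\end{definition}

By the Cantor--Bendixson theorem, an uncountable G\"odel set is the union of a
countable set and a nonempty perfect set, its \emph{kernel}. Let $c_V$ be the
least point of the kernel if $V$ is uncountable, and let $c_V=1$ otherwise. Then
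$V\cap[0,c_V]$ is a cclo. Let $A_V$ label each of its points $x$ with the truth
values of the three statements `$x=0$', `$x=c_V$' and `$V$ is countable'. We
order these eight labels by equality. They form a bqo by
Lemma~\ref{lem:ramsey}(b).

\begin{lemma}\label{lem:goedel}
If $A_V\preceq A_W$, then $\gdl V\supseteq\gdl W$.
\end{lemma}

\begin{proof}
Let $e$ be an embedding. Then $e(0)=0$ and $e(c_V)=c_W$, and $V$, $W$ are both
countable or both uncountable. Let $v$ be a valuation into $V$ with
$v(\varphi)<1$. We may assume that its universe is countable, by the usual
L\"owenheim--Skolem argument: close a point under countably many witnesses for
each infimum and supremum. Let $S\subseteq V$ be the countable set consisting of
$0$, $1$, $c_V$ and the values of all sentences with parameters.

It suffices to find a continuous nondecreasing $h:S\to W$ with $h(0)=0$,
$h(1)=1$ and $h(v(\varphi))<1$ that takes no value other than $1$ twice. Such a
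map commutes with $\min$, $\max$ and $\to$, and with all infima and suprema that
lie in $S$. Applying it to the atomic values thus gives a valuation into $W$
under which $\varphi$ has the value $h(v(\varphi))<1$.

If $V$ is countable, let $h$ be the restriction of $e$ to $S$. Otherwise take an
atomless probability measure $\mu$ whose support is the kernel $K$ of $W$, and
let
\[ u(r)=\min\{y\in K:\mu([0,y])\ge r\}\qquad(0\le r\le1). \]
The map $u$ is strictly increasing and continuous at $0$, and $u(0)=c_W$. It has
only countably many discontinuities, so there is $\lambda\in(0,1)$ such that $u$
is continuous at $\lambda(x-c_V)$ for every $x\in S$ above $c_V$. Choose
$b\notin S$ with $\max(c_V,v(\varphi))<b<1$. Then
\[
  h(x)=\begin{cases}
    e(x) & \text{if } x\le c_V,\\
    u(\lambda(x-c_V)) & \text{if } c_V<x<b,\\
    1 & \text{if } x>b
  \end{cases}
\]
has the required properties.
\end{proof}

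\begin{corollary}[\cite{BGP}]
There are only countably many G\"odel logics.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:goedel}, the G\"odel logics form a
wqo under $\supseteq$. Given one of them, $G$, take a finite basis
$G_1,\dots,G_n$ of the set of G\"odel logics that do not include $G$, and choose
$\varphi_i\in G\setminus G_i$. Every G\"odel logic that does not include $G$ is a
subset of some $G_i$, and so omits $\varphi_i$. Hence $G$ is the smallest G\"odel
logic containing $\varphi_1,\dots,\varphi_n$. There are only countably many
finite sets of sentences.
\end{proof}

\section*{Questions and future work}

The proof above does not lower the axioms used. Over $\mathsf{ATR}_0$, the
minimal bad array lemma is equivalent to $\Pi^1_2$-comprehension \cite{FPS}. For
plain embeddability, Montalb\'an \cite{Montalban} proved Fra{\"\i}ss{\'e}'s
conjecture from $\Pi^1_1$-comprehension. We apply minimality only to explicitly
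defined arrays. Can this be used to prove Theorem~\ref{thm:main} from
$\Pi^1_1$-comprehension as well?

Lemma~\ref{lem:wf} depends on compactness. It would be interesting to have an
equally short proof of the theorem of \cite{EMS} for all countable linear
orderings.

\end{document}
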